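# On mixing and decay of correlations in the random triangle map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random triangle map is a piecewise parabolic map of the torus whose cuts are redrawn at every step. Horvat, Degli Esposti, Isola, Prosen and Bunimovich predicted that its correlations have standard deviation $O(t^{-3/2})$. We prove that their model is almost surely mixing for every irrational kick strength $\alpha$. When both cuts are random and $\alpha$ is of Roth type, we find the exact asymptotics of the variance of correlations: it is $(4+\pi)t^{-3}$ plus an explicit arithmetic series. The exponent $3/2$ is thus correct, but the bound $O(t^{-3/2})$ holds only if $\alpha$ is badly approximable.

## 1. Introduction

Most proofs of mixing exploit the exponential separation of nearby orbits. Billiards in polygons have no such instability, yet their correlations appear to decay. A simple model of this situation is the triangle map of Casati and Prosen [1], which acts on $\mathbb T^2$ by

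$$\phi(q,p)=(q+p',\,p'),\qquad p'=p+\alpha\theta(q)+\beta, \tag{1}$$

where $\theta=1$ on $[0,\frac12)$ and $\theta=-1$ on $[\frac12,1)$. It consists of a kick, discontinuous along two vertical cuts, followed by a shear.

Horvat et al. [2] conjectured that $\phi$ is mixing for generic parameters, and found correlations of order $t^{-3/2}$, as had [1]. To explain the exponent they introduced a random triangle map. They observed that the standard deviation of its correlations is $O(t^{-3/2})$, and supported this by treating the roughly $t^3$ pieces of an evolved set as independent.

Weak mixing has since been announced for all irrational triangular billiards [4], but mixing of $\phi$ remains a conjecture [3]. We know of no earlier proof of mixing, or of a rate, for the random version. The existing theory of exponential mixing for random maps [5, 6, 7] needs a positive Lyapunov exponent, and here the exponent is zero.

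Let $\theta_t=1$ on the positively oriented arc from $\xi'_t$ to $\xi_t$, and $\theta_t=-1$ elsewhere. Let $\phi_t$ be the map (1) with $\theta_t$ in place of $\theta$. The $\xi_t$ are independent and uniform on $\mathbb T$, and we consider two cases.

- In the *pinned model*, $\xi'_t=0$. This is exactly the model of [2, Section 6.1].
- In the *free model*, the $\xi'_t$ are also uniform, and all the variables are independent.

For observables $f,g$ of zero mean put
$$C_{f,g}(t)=\int_{\mathbb T^2}f\circ\phi_t\circ\dots\circ\phi_1\cdot\bar g .$$
The parameter $\beta$ is arbitrary throughout.

**Theorem 1.** *Let $\alpha$ be irrational. In both models $\sum_t\mathbb E|C_{f,g}(t)|^2<\infty$ for all trigonometric polynomials $f,g$ of zero mean. Hence almost every realisation is mixing: $C_{f,g}(t)\to0$ for all $f,g\in L^2$ of zero mean.*

Write $|u|_{\mathbb T}$ for the distance from $u$ to $\mathbb Z$. The number $\alpha$ is of *Roth type* if $|j\alpha|_{\mathbb T}\ge c_\epsilon j^{-1-\epsilon}$ for all $j\ge1$ and $\epsilon>0$. It is *badly approximable* if this holds with $\epsilon=0$.

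**Theorem 2.** *Let $\alpha$ be of Roth type, and let $f,g\in C^\infty(\mathbb T^2)$ be non-zero with zero mean. In the free model, as $t\to\infty$,*
$$\operatorname{Var}C_{f,g}(t)\sim\|f\|_2^2\,\|g\|_2^2\,\mathcal V(t),$$
*where*
$$\mathcal V(t)=\frac{4+\pi}{t^3}+\frac18\sum_{s\ge1}\frac{\lambda_s^2}{s^2}\,e^{-\lambda_st},\qquad \lambda_s=\tfrac23\sin^2(2\pi\alpha s).$$

**Corollary 3.** *In the setting of Theorem 2 the standard deviation of $C_{f,g}(t)$ is $t^{-3/2+o(1)}$. It is $O(t^{-3/2})$ if and only if $\alpha$ is badly approximable.*

Almost every $\alpha$ is of Roth type without being badly approximable. By Euler's continued fraction for $e$, so is the value $\alpha=1/e$ used in [2]. We do not prove the sharp law for the pinned model, and we prove nothing about the deterministic map.

Section 2 passes to the motion of two points, as in [5, 6], and Section 3 proves Theorem 1. Section 4 studies a Markov chain on Fourier modes, and Section 5 derives Theorem 2 from it.

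## 2. The two-point operator

Put $e(u)=e^{2\pi iu}$, and $e_m(q,p)=e(rq+sp)$ for a mode $m=(r,s)\in\mathbb Z^2$. Unmarked norms are $L^2$ norms. Set $\omega=2\alpha$ and $\sigma_s=\sin\pi\omega s$, so that $\lambda_s=\frac23\sigma_s^2$ and $|\sigma_{s\pm s'}|\le|\sigma_s|+|\sigma_{s'}|$.

Let $\gamma$ be the periodic function equal to $y(1-y)$ on $[0,1)$. Then $\frac12|y|_{\mathbb T}\le\gamma(y)\le|y|_{\mathbb T}$ and
$$4\gamma(y)=\tfrac23\sum_{k\ne0}\nu_k\,(1-e(ky)),\qquad \nu_k=\frac3{\pi^2k^2},\qquad\sum_{k\neq0}\nu_k=1. \tag{2}$$

The operator $\mathcal PF(\mathbf x,\mathbf x')=\mathbb E\,F(\phi_1\mathbf x,\phi_1\mathbf x')$ is a contraction of $L^2(\mathbb T^4)$, and
$$\mathbb E|C_{f,g}(t)|^2=\langle\mathcal P^t(f\otimes\bar f),\,g\otimes\bar g\rangle .$$

In the free model the pair $(\theta_1(q),\theta_1(q'))$ takes each of the values $(1,-1)$ and $(-1,1)$ with probability $\gamma(q-q')$. The other two values are equally likely. So the difference $(y,\delta)=\mathbf x-\mathbf x'$ is itself a Markov chain, with operator
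$$P=MS,\qquad M=1-\gamma(y)(2-T-T^{-1}),$$
where $SH(y,\delta)=H(y+\delta,\delta)$ and $TH(y,\delta)=H(y,\delta+\omega)$. If $\sigma$ denotes the Fourier multiplier $\sigma_s$, then $1-M=4\gamma\sigma^2$. In particular $0\le M\le1$.

**Lemma 4.** *Under the assumptions of Theorem 2,*
$$\operatorname{Var}C_{f,g}(t)=\sum_{m,m'}|\hat f(m)|^2|\hat g(m')|^2\langle P^te_m,e_{m'}\rangle+O(t^{-4}).$$

*Proof.* Expand $f\otimes\bar f$ into terms $e_m(\mathbf x-\mathbf x')\,e_{k,l}(\mathbf x')$. The terms with $(k,l)=0$ give the displayed sum.

In general $\mathcal P$ sends $H(\mathbf x-\mathbf x')e_{k,l}(\mathbf x')$ to $H'(\mathbf x-\mathbf x')e_{k,l+k}(\mathbf x')$. With probability at least $\frac12$ both points receive the same kick, and averaging over its sign gives a factor $\cos\pi\omega(l+k)$. Hence $\|H'\|_\infty\le(1-\frac14\sigma_{l+k}^2)\|H\|_\infty$.

For $(k,l)\ne0$ the Roth condition gives $\sigma^2_{l+nk}+\sigma^2_{l+(n+1)k}\ge c|(k,l)|^{-3}$. Since $\hat f$ decays rapidly, these terms contribute $O(t^{-4})$ in total. The same argument bounds $\mathbb E\,C_{f,g}(t)$, because $\mathbb E\,e_{r,s}\circ\phi_1$ is a multiple of $e_{r,s+r}$ of modulus $|\cos\pi\omega(s+r)|$. ∎

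## 3. Mixing for every irrational $\alpha$

We combine a resolvent estimate in the style of Kipnis and Varadhan [8] with the energy criterion for transience [9]. For $h\in\ell^2(\mathbb Z^2)$ define
$$Q_s=\sum_{r\ne r'}\frac{|h(r,s)-h(r',s)|^2}{(r-r')^2},\qquad Q=\sum_{r,s}|h(r,s+r)-h(r,s)|^2+\sum_s\sigma_s^2Q_s .$$

**Lemma 5.** *If $\alpha$ is irrational and $m\ne0$, then $|h(m)|\le C_m\sqrt Q$.*

*Proof.* Call $s$ good if $|\sigma_s|\ge|\sigma_1|/2$. Of two consecutive integers at least one is good. For $K=2,4,8,\dots$ let
$$J_K(s)=\{r\in(K,2K]: s+r\text{ is good}\},$$
so $|J_K(s)|\ge K/2$. Let $A_K(s)$ be the average of $h(\cdot,s)$ over $J_K(s)$.

If two finite sets $A,B$ lie in an interval of length $D$, the averages of $h(\cdot,s')$ over them differ by at most $D\sqrt{Q_{s'}/(|A||B|)}$. Passing through intervals of dyadic lengths, we get
$$|h(r,s')-A_{2K}(s')|\le C\log K\sqrt{Q_{s'}}\qquad(K<r\le2K).$$
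Take $s'=s+r$ and average over $r\in J_K(s)$. These values of $s'$ are distinct and good, so Cauchy–Schwarz gives
$$|A_K(s)|\le\sup_{s'}|A_{2K}(s')|+CK^{-1/2}\log K\,\sqrt Q .$$
Since $h\in\ell^2$, we have $\sup_s|A_K(s)|\to0$. Summing over $K$ gives $|A_2(s)|\le C\sqrt Q$.

For $s\ne0$ we also have $|h(r,s)-A_2(s)|\le C_r\sqrt Q/|\sigma_s|$. Finally $|h(r,0)-h(r,r)|\le\sqrt Q$. ∎

*Proof of Theorem 1.* Write $\mathcal P=\mathcal M\mathcal S$, where $\mathcal S$ shears both points and $\mathcal M$ averages over the kick. The operator $\mathcal M$ multiplies each Fourier coefficient in $(p,p')$ by a function of $(q,q')$ of modulus at most one. Let $\chi_s(q,q')$ be the multiplier of the coefficient of $e(s(p-p'))$.

In the free model $\chi_s=1-4\gamma(q-q')\sigma_s^2$. In the pinned model $\chi_s=1-\ell+\ell\,e(\pm\omega s)$, where $\ell=|q-q'|$ with $q,q'\in[0,1)$. Direct computation gives, in both cases,
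$$1-|\chi_s|^2\ge4\gamma(q-q')\sigma_s^2,\qquad \int|1-\chi_s(q'+y,q')|^2\,dq'\le4\gamma(y)\sigma_s^2 . \tag{3}$$

Put $\mathsf e_m=e_m\otimes\bar e_m$. Fix $m\ne0$ and $0<z<1$, and let $H=\sum_{t\ge0}z^t\mathcal P^t\mathsf e_m$ and $G=\mathcal SH$. Then $H=\mathsf e_m+z\mathcal MG$ and $(1-z)\|G\|\le1$. Moreover
$$\mathcal E:=\|G\|^2-\|\mathcal MG\|^2\le\|H\|^2-\|H-\mathsf e_m\|^2\le2|\langle H,\mathsf e_m\rangle| .$$
Let $G_s(q,q')$ be the coefficient of $e(s(p-p'))$ in $G$. By (3),
$$\sum_s4\sigma_s^2\iint\gamma(q-q')|G_s|^2\le\mathcal E. \tag{4}$$

The number $h(r,s)=\langle G,\mathsf e_{r,s}\rangle$ is the $r$-th Fourier coefficient of $y\mapsto\int G_s(q'+y,q')\,dq'$. So (2), (4) and Jensen's inequality give $\sum_s\sigma_s^2Q_s\le C\mathcal E$. Next,
$$h(r,s+r)=\langle H,\mathsf e_{r,s}\rangle=\langle\mathsf e_m,\mathsf e_{r,s}\rangle+z\,h(r,s)+z\langle(\mathcal M-1)G,\mathsf e_{r,s}\rangle .$$
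By Cauchy–Schwarz, (3) and (4), the last term has $\ell^2$ norm at most $\sqrt{\mathcal E}$. Thus $Q\le C(\mathcal E+1)$.

Lemma 5 now gives $|\langle H,\mathsf e_{m'}\rangle|\le C_{m'}\sqrt{\mathcal E+1}$ for every $m'\ne0$. The case $m'=m$ shows that $\mathcal E$ is bounded uniformly in $z$. Hence so is
$$\langle H,\mathsf e_{m'}\rangle=\sum_tz^t\,\mathbb E|C_{e_m,e_{m'}}(t)|^2 .$$
Letting $z\to1$ proves summability. Almost surely, then, $C_{e_m,e_{m'}}(t)\to0$ for all $m,m'\neq0$. This extends to $L^2$ by density. ∎

## 4. A Markov chain on Fourier modes

From now on the model is free and $\alpha$ is of Roth type. We write $A\lessapprox B$ if $A\le C_\epsilon t^\epsilon B$ for every $\epsilon>0$, and we put $\bar n=n+1$.

### 4.1 Traps

By (2), the matrix of $P$ in the Fourier basis is doubly stochastic. Such a closed equation for the mean spectrum is familiar from passive scalar theory [10]. One step of the chain first replaces $(r,s)$ by $(r,s+r)$. Then, with probability $\lambda_{s+r}$, it adds to $r$ a jump of law $\nu$. We identify a distribution on modes with its Fourier series, which is bounded by $1$.

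The involution $Ie_{r,s}=e_{-r,s+r}$ satisfies $P^*=IPI$. Hence
$$\langle P^{a+b}u,Iv\rangle=\langle P^au,IP^bv\rangle. \tag{5}$$

We call the modes $(0,s)$ *traps*. The chain leaves $(0,s)$ with probability $\lambda_s$ per step, and then has distribution $\nu^s=\sum_k\nu_ke_{k,s}$. From a distribution $u$, it enters $(0,s)$ in one step with probability $\lambda_s\langle u,I\nu^s\rangle$. In particular $(0,0)$ is never entered.

Let $V^s_n$ be the law at time $n$ of the chain started from $\nu^s$ and killed on visiting $(0,s)$. Following one or two steps from $\nu^0$ gives, for $m\ne0$ and a suitable $j\in\{1,2\}$, the coefficientwise bound
$$P^ne_m\le C|m|^7\,V^0_{n+j}. \tag{6}$$

Let $\lambda_s\Gamma_a(s_0,s)$ be the probability that the chain started from $\nu^{s_0}$ first visits $\{(0,s_0),(0,s)\}$ at time $a+1$, and does so at $(0,s)$. Splitting the path and reversing its second part gives
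$$\Gamma_a(s_0,s)\le\langle V^{s_0}_{\lfloor a/2\rfloor},IV^s_{\lceil a/2\rceil}\rangle. \tag{7}$$

Let $\Pi_L$ be the projection on the traps with $\lambda_s\le1/L$, and $\Pi'_L$ the projection on the modes with $|r|\ge L^{5/4}$. By the Roth condition,
$$\{s:\lambda_s\le1/L\}\ \text{ is $N$-separated, with }N\ge c_\epsilon L^{1/2-\epsilon}. \tag{8}$$

### 4.2 Loss of norm

The aim of this subsection is a weak Poincaré inequality in the sense of [11]. As in hypocoercivity [12], the shear compensates for a degenerate dissipation.

For $A,B\in\mathbb T$ and $n\ge2$,
$$\frac6n\sum_{i<n}|A+iB|_{\mathbb T}\ \ge\ \max_{i<n}|A+iB|_{\mathbb T}\ \ge\ c\big(|A|_{\mathbb T}+\min(1,n|B|_{\mathbb T})\big). \tag{9}$$
For the first inequality, write $i=i_1+i_2-i_3$ with $0\le i_1,i_2,i_3<n$. This can be done in at least $n^2/2$ ways, and each $i_j$ takes a given value at most $n$ times. Now average the triangle inequality. For the second, the maximum is at least $|A|_{\mathbb T}$ and at least $\frac12\max_{i<n}|iB|_{\mathbb T}$.

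**Lemma 6.** *Let $a_n=\gamma(A+nB)$ or $a_n=\sin^2\pi(A+nB)$, and suppose that $\sum_{n<L}a_n\ge1$. If $|h_{n+1}-h_n|\le\sqrt{a_n}\,|b_n|$ and $h_n=h'_n+h''_n$, then*
$$|h_0|^2\le C\sum_{n<L}\Big(|b_n|^2+a_n|h'_n|^2+\frac{|h''_n|^2}{n+1}\Big).$$

*Proof.* Let $j$ be least with $\sum_{n\le j}a_n\ge1$. For $n\le j$, Cauchy–Schwarz gives $|h_0|^2\le2|h_n|^2+2\sum_{i<L}|b_i|^2$. Average this with weights proportional to $a_n$. Since $\sum_{n\le j}a_n\le2$, (9) gives $a_n\le C/(n+1)$ for $n\le j$. ∎

Put $D_L(H)=\|H\|^2-\|P^LH\|^2$, which is a non-negative quadratic form. Let
$$\mathcal K_L=\{|y|_{\mathbb T}\le C_0/L,\ |\delta|_{\mathbb T}\le C_0/L^2\},$$
with $C_0$ a large constant.

**Proposition 7.** *For all large $L$, all small $\rho>0$ and all $H\in L^2(\mathbb T^2)$,*
$$\|(1-\Pi_L-\Pi'_L)H\|^2\le C\log^2L\,\Big(\rho^{1/2}\|H\|^2+\rho^{-3/2}D_{2L}(H)+\max_{n<L}\|1_{\mathcal K_L}SP^nH\|^2\Big).$$

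*Proof.* Put $G_n=SP^nH$ and
$$d_n=\langle(1-M)G_n,G_n\rangle=\int\gamma\,|(1-T)G_n|^2=4\|\sqrt\gamma\,\sigma G_n\|^2 .$$
Since $0\le M\le1$, we have $\sum_{n<j}d_n\le D_j(H)$ and $\|(1-M)G_n\|^2\le d_n$.

*Step 1: following the shear in Fourier space.* Fix $(r,s)$. Let $h_n$ and $b_n$ be the coefficients of $G_n$ and of $4\gamma\sigma G_n$ at the mode $(r,s+(n+1)r)$, and let $a_n=\sigma^2_{s+(n+1)r}$. Then $h_0=\hat H(r,s)$ and $|h_{n+1}-h_n|=\sqrt{a_n}|b_n|$.

Suppose $\sum_{n<L}a_n<1$. If $r=0$, then $\lambda_s<1/L$. If $r\ne0$, then (9) gives $|\omega r|_{\mathbb T}\le CL^{-3/2}$, and so $|r|\ge L^{5/4}$. Lemma 6 therefore applies to every mode in the range of $1-\Pi_L-\Pi'_L$.

Take $h'_n$ and $h''_n$ from the parts of $G_n$ on $|y|_{\mathbb T}>\rho$ and on $|y|_{\mathbb T}\le\rho$. Summing over modes gives
$$\|(1-\Pi_L-\Pi'_L)H\|^2\le C\rho^{-1}D_L(H)+C\sum_{n<L}\frac{\|1_{|y|_{\mathbb T}\le\rho}\,G_n\|^2}{n+1}. \tag{10}$$

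*Step 2: thin sets.* Let $\mathcal B=\{|\delta|_{\mathbb T}\le2\rho\}$. Let $\mathcal A$ be the union of $\{|y|_{\mathbb T}\le\rho\}\setminus\mathcal B$ and the two bands $\mathcal B\pm(0,\omega)$. We claim that
$$\|1_{\mathcal A}G_n\|^2\le C\rho^{1/2}\|G_n\|^2+C\rho^{-3/2}(d_n+d_{n+1}). \tag{11}$$

We have $\|G_{n+1}-SG_n\|^2\le d_n$. So the definitions of $d_n$ and $d_{n+1}$ give
$$\int\gamma(y)\,|G_n(y,\delta+\omega)-G_n|^2+\int\gamma(y-\delta)\,|G_n(y+\omega,\delta+\omega)-G_n|^2\le C(d_n+d_{n+1}).$$
Each weight is invariant under the corresponding translation.

On $\{|y|_{\mathbb T}\le\rho\}\setminus\mathcal B$ the second weight is at least $\rho/2$. Each of the two bands splits into two parts, on each of which one weight is at least $\rho/2$.

Put $J=\lceil\rho^{-1/2}\rceil$. Then $|j\omega|_{\mathbb T}>4\rho$ for $0<j<J$. So each of these five sets has $J$ disjoint consecutive translates in the corresponding direction. Compare $G_n$ on the set with $G_n$ on a translate by telescoping, and average over the translates. The squared norm on the set is then at most $2J^{-1}\|G_n\|^2+CJ\rho^{-1}(d_n+d_{n+1})$, which proves (11).

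*Step 3: following the shear in $\mathcal B$.* For $(y,\delta)\in\mathcal B\setminus\mathcal K_L$, (9) gives $\sum_{i<L}\gamma(y-i\delta)\ge1$. Apply Lemma 6 with $a_i=\gamma(y-i\delta)$, taking $h_i,h'_i,h''_i,b_i$ to be the values at $(y-i\delta,\delta)$ of
$$G_{n+i},\qquad(1-T)G_{n+i},\qquad TG_{n+i},\qquad\sqrt\gamma\,(2-T-T^{-1})G_{n+i}.$$
Integrating, we get for $n<L$
$$\|1_{\mathcal B\setminus\mathcal K_L}G_n\|^2\le CD_{2L}(H)+C\sum_{i<L}\frac{\|1_{\mathcal A}G_{n+i}\|^2}{i+1}.$$
The strip $|y|_{\mathbb T}\le\rho$ lies in $\mathcal A\cup\mathcal B$. Inserting this bound and (11) into (10) completes the proof. ∎

### 4.3 Distant modes

**Lemma 8.** *Let $V_i=V_i^{s_0}$, and suppose that $\|V_i\|\le A\,\bar i^{\,-\mu}$ for $i\le n$, where $A\ge1$ and $0\le\mu\le\frac32$. Then for $K\ge1$ and $\epsilon>0$,*
$$\|1_{|r|\ge K\bar n}V_n\|+\|1_{|s-s_0|\ge K\bar n^2}V_n\|+\|1_{|s-s_0|\ge K\bar n^2}IV_n\|\le C_\epsilon A\,\bar n^{-\mu+\epsilon}K^{-5/4},$$
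*where the indicators act on Fourier coefficients.*

*Proof.* Let $\langle r\rangle=1+|r|$ and $\frac54\le\kappa<\frac32$. For each $s$, the kernel of $[\langle r\rangle^\kappa,M]\langle r\rangle^{-1/2}$ is bounded by
$$C(\langle r\rangle+\langle r'\rangle)^{\kappa-1}\,|r-r'|^{-1}\langle r'\rangle^{-1/2},\qquad r\ne r'.$$
Its part on $|r-r'|\le\langle r'\rangle/2$ has bounded row and column sums. The remaining part is Hilbert–Schmidt, because $\kappa<\frac32$. Therefore
$$\|\langle r\rangle^\kappa V_{i+1}\|\le\|\langle r\rangle^\kappa V_i\|+C\|\langle r\rangle^{1/2}V_i\| .$$

Put $W=\max_{i\le n}\|\langle r\rangle^\kappa V_i\|$ and $\vartheta=1-\frac1{2\kappa}<\frac23$. Hölder's inequality gives $W\le C+CW^{1-\vartheta}\sum_{i<n}\|V_i\|^\vartheta$. Hence $W\le CA\,\bar n^{1/\vartheta-\mu}$.

The contraction $M$ commutes with functions of $s$, and $S$ changes $s$ by $r$. By Minkowski's inequality in $\ell^{2\kappa}$, the quantity $\||s-s_0|^\kappa V_i\|^{1/\kappa}$ grows by at most $W^{1/\kappa}$ per step. So $\||s-s_0|^\kappa V_n\|$ and $\||s-s_0|^\kappa IV_n\|$ are at most $\bar n^\kappa W$.

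Now use Chebyshev's inequality, and note that $1/\vartheta-\kappa\to0$ as $\kappa\to\frac32$. ∎

### 4.4 Decay of the norm

**Proposition 9.** *For every $\mu<\frac32$ we have $\|V_n^s\|\le C_\mu(\bar n^{-1}+\lambda_s)^\mu$ for all $n$ and $s$.*

*Proof.* Let $\mu$ now denote the supremum of the exponents in $[0,\frac32]$ for which the bound holds. The norms decrease in $n$. So it suffices to estimate $V_t=V_t^{s_0}$ for large $t$ with $\lambda_{s_0}\le1/t$. Take $L=\lfloor t/\log^{10}t\rfloor$.

Apply Proposition 7 to $V_n$, with $\rho$ a small multiple of $\log^{-4}t$. Use $|V_n|\le1$, the bound $CL^{-3}$ for the area of $\mathcal K_L$, and $\|V_{n+2L}\|\le\|P^{2L}V_n\|$. This gives
$$\|V_n\|^2\le C\log^8t\,\big(\|V_n\|^2-\|V_{n+2L}\|^2\big)+CL^{-3}\log^2t+2\|(\Pi_L+\Pi'_L)V_n\|^2 .$$
As long as the last two terms sum to at most $\frac12\|V_n\|^2$, the squared norm shrinks by a factor $1-c\log^{-8}t$ every $2L$ steps. The interval $[t/2,t]$ contains of order $\log^{10}t$ such rounds. Lemma 8 gives $\|\Pi_L'V_n\|\lessapprox t^{-\mu-5/16}$ on that interval. Hence
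$$\|V_t\|\lessapprox t^{-3/2}+t^{-\mu-5/16}+\max_{n\le t}\|\Pi_LV_n\| . \tag{12}$$

*A first bound on the traps.* The successive values of $r$ along the unkilled chain form a random walk with step law $\nu$. The expected number of its visits to a given $k$ by time $t$ is at most
$$\sum_{j\le t+1}\int|1-6\gamma|^j\le C\log t .$$
A stay at $k\ne0$ has expected length at most $C\sigma_k^{-2}$, because $|\sigma_k|\le|\sigma_s|+|\sigma_{s+k}|$. So the probability of entering a trap with $\lambda_s\le1/L$ by time $t$ is at most
$$L^{-1}\sum_{k\ne0}\nu_k\min(t,\,C\sigma_k^{-2}\log t)\lessapprox t^{-1}.$$
Here we used $\sum_{K\le|k|<2K}\sigma_k^{-2}\le C_\epsilon K^{2+\epsilon}$, which holds because the points $\omega k$ are $c_\epsilon K^{-1-\epsilon}$ apart from each other and from $0$. By (12), $\mu\ge\min(1,\mu+\frac5{16})$. Thus $\mu\ge1$.

*A second bound.* Let $s\ne s_0$ have $\lambda_s\le1/L$, and put $D=|s-s_0|$. In (7) every mode has second coordinate at distance at least $D/2$ from $s_0$ or from $s$. Cauchy–Schwarz and Lemma 8 then give, for $a\le t$,
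$$\Gamma_a(s_0,s)\lessapprox\bar a^{-2\mu}\min(1,\bar a^2/D)^{5/4}. \tag{13}$$
Summing over $a$, we find
$$\hat V_n(0,s)\le\lambda_s\sum_{a<t}\Gamma_a(s_0,s)\lessapprox t^{-1}D^{1/2-\mu}\min(1,t^2/D)^{1/4}.$$
By (8) and $\mu\ge1$, it follows that $\|\Pi_LV_n\|\lessapprox t^{-1}N^{1/2-\mu}\lessapprox t^{-3/4-\mu/2}$. So (12) gives $\mu\ge\min(\frac32,\mu+\frac5{16},\frac34+\frac\mu2)$, which forces $\mu=\frac32$. ∎

## 5. The law of decay

Fix $\eta=1/100$ and $L=\lfloor t^{1-\eta}\rfloor$. Suppose that $\lambda_{s_0},\lambda_s\le1/L$ and $s\neq s_0$. By Proposition 9 and Lemma 8, (13) holds with $\mu=\frac32$ for $a\le L$. For $L<a\le t$ it holds with an extra factor $t^{3\eta}$.

Thus $\hat V_n^{s_0}(0,s)\lessapprox t^{3\eta}\lambda_s/|s-s_0|$ for $n\le t$, and (8) gives
$$\|1_{|s-s_0|\ge K}\,\Pi_LV_n^{s_0}\|\le Ct^{-6/5}K^{-1/2}\qquad(K\geq1). \tag{14}$$
By (6), all these bounds also hold, with $s_0=0$, for the chain started from a fixed mode $m\ne0$.

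Finally, (7) and Proposition 9 give $\sum_{a\le t}\Gamma_a(s,s)\le C$. Hence
$$\mathbb P\big(\text{the chain started from }\nu^s\text{ visits }(0,s)\text{ by time }t\big)\le C\lambda_s. \tag{15}$$

We call a distribution *fixed* if it is $\nu^0$, or $e_m$ for some $m\neq0$ independent of $t$.

### 5.1 Pairs that are never separated

The operator $P_0=(1-2\gamma)S$ keeps the histories in which both points always receive the same kick. It also satisfies (5), and
$$P_0^nu(y,\delta)=u(y+n\delta,\delta)\prod_{i<n}\big(1-2\gamma(y+i\delta)\big).$$

**Lemma 10.** *Let each of $u,v$ be either fixed or equal to some $\nu^s$ with $\lambda_s\le t^{-2}$. Then there are $a,b\in[t/3,2t/3]$ with $a+b=t$ such that*
$$\langle P^tu,Iv\rangle=\langle P_0^tu,Iv\rangle+\langle\Pi_LP^au,\Pi_LP^bv\rangle+O(t^{-3-c_0}),\qquad c_0=10^{-3}.$$

*Proof.* Put $F_n=P^nu$, $w_n=P_0^nu$ and $E_n=F_n-w_n$. Proposition 9, Lemma 8, (6) and (15) give $\|F_n\|\lessapprox\bar n^{-3/2}$ for $n\le t$, and $\|\Pi'_LF_n\|\le Ct^{-7/4}$ for $t/3\le n\le t$.

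The sum of $D_{2L}(F_a)$ over $a\in[t/3,2t/3]$ telescopes, and is $\lessapprox Lt^{-3}$. The same holds for $v$. So we can choose $a$ and $b=t-a$ with
$$D_{2L}(P^au)+D_{2L}(P^bv)\lessapprox t^{-3-\eta}.$$

By (9),
$$|w_n|+n^{-1}|\partial_yw_n|\le C\exp\big(-cn(|y|_{\mathbb T}+\min(1,n|\delta|_{\mathbb T}))\big). \tag{16}$$
Integration gives
$$\|w_n\|\le Cn^{-3/2},\quad\|\gamma Sw_n\|\le Cn^{-5/2},\quad\|\Pi_Lw_n\|\le Cn^{-2},\quad\|\Pi'_Lw_n\|\le Cn^{-1/2}L^{-5/4}.$$
Both $Pw_n$ and $Sw_n$ are within $2\|\gamma Sw_n\|$ of $w_{n+1}$. Therefore
$$\|P^jw_a-w_{a+j}\|\le Ct^{-3/2-\eta}\quad(j\le2L),\qquad D_{2L}(w_a)\le Ct^{-3-\eta}. \tag{17}$$

Next we bound $SE_n$ on $\mathcal K_L$ for $t/3\le n\le t$. With $G_i=SF_i$,
$$SE_n=\sum_{i<n}SP_0^{\,n-1-i}\,\gamma\,(T+T^{-1})G_i .$$
At a point $(y,\delta)\in\mathcal K_L$, the $i$-th term is at most $CtL^{-2}$ times the value of $|TG_i|+|T^{-1}G_i|$ at $(y+(n-i)\delta,\delta)$.

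Let $n_0=\lceil t^{19/20}\rceil$. For $i<n_0$ use $|G_i|\le1$. For $i\ge n_0$ use (11) with $\rho=t^{-1/2}$, which gives $\sum_{n_0\le i<n}\|1_{\mathcal A}G_i\|^2\le Ct^{3/4}\|F_{n_0}\|^2$. We obtain
$$\|1_{\mathcal K_L}SE_n\|\lessapprox tL^{-2}\big(n_0L^{-3/2}+t^{7/8}n_0^{-3/2}\big)\le Ct^{-3/2-\eta}.$$
By (17) the same bound holds for $1_{\mathcal K_L}SP^jE_a$ with $j<L$. Also $D_{2L}(E_a)\lessapprox t^{-3-\eta}$.

Proposition 7 with $\rho=t^{-\eta/2}$ now gives $\|(1-\Pi_L-\Pi'_L)E_a\|\lessapprox t^{-3/2-\eta/8}$. Consequently
$$\|P^au-P_0^au-\Pi_LP^au\|\lessapprox t^{-3/2-\eta/8},$$
and likewise for $P^bv$. Insert both expansions into (5). The cross terms are $\lessapprox t^{-7/2}$, since $I\Pi_L=\Pi_L$ and $\|\Pi_Lw_a\|\le Ct^{-2}$. ∎

Define
$$\varphi(x)=\iint_{\mathbb R^2}\exp\Big(-2\int_0^1|A+\tau B|\,d\tau\Big)\,e(-xB)\,dA\,dB .$$

**Lemma 11.** *If $u$ and $v$ are fixed, then uniformly in $s$*
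$$\langle P_0^tu,Iv\rangle=t^{-3}\varphi(0)+O(t^{-7/2}),\qquad\langle P_0^tu,I\nu^s\rangle=t^{-3}\varphi(s/t^2)+O(t^{-7/2}).$$
*The function $\varphi$ is even, Lipschitz and non-negative, with $\int_{\mathbb R}\varphi=1$ and $\varphi(0)=4+\pi$.*

*Proof.* Substitute $y=A/t$ and $\delta=B/t^2$. By (16) we may restrict to $|A|+|B|\le\log^2t$. There $u(y+t\delta,\delta)$, $Iv$ and $e(-s\delta)I\nu^s$ all equal $1+O(t^{-1}\log^2t)$. The product in $P_0^tu$ equals $\exp(-2\int_0^1|A+\tau B|\,d\tau)$ up to a factor $1+O(t^{-1}\log^4t)$. This proves the two expansions.

That exponential is even and decays exponentially. It is the joint characteristic function of a Cauchy process at time one and its time integral, so $\varphi\ge0$. Fourier inversion gives $\int\varphi=\int e^{-2|A|}\,dA=1$.

To compute $\varphi(0)$, use the variables $A$ and $A'=A+B$. If they have the same sign, the exponent is $-|A|-|A'|$, and each such quadrant contributes $1$. Otherwise the exponent is $-(A^2+A'^2)/(|A|+|A'|)$, and each such quadrant contributes
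$$\int_0^1\frac{dx}{(x^2+(1-x)^2)^2}=1+\frac\pi2 .$$
The total is $4+\pi$. ∎

### 5.2 The mass in a trap

**Lemma 12.** *Let $u$ be fixed. Uniformly for $0<|s|\le t^{2/3}$ with $\lambda_s\le1/L$, and for $t/3\le n\le t$,*
$$\langle P^nu,e_{0,s}\rangle=\frac{\lambda_s}{4|s|}\Big((1+o(1))\,e^{-\lambda_sn}+O(t^{-1/4})\Big).$$

*Proof.* By (8), $|s|\ge t^{0.49}$ for large $t$. Let $\lambda_s\Gamma_a$ be the probability that the chain started from $u$ first visits $(0,s)$ at time $a+1$. Put $a_\pm=|s|^{1/2\pm c_0/5}$. The bounds at the start of this section give
$$\sum_{a\le\sqrt t,\ a\notin[a_-,a_+]}\Gamma_a=o(1/|s|),\qquad\sum_{\sqrt t<a\le t}\Gamma_a\lessapprox t^{-1},\qquad\sum_{a\le\sqrt t}\Gamma_a\lessapprox\frac1{|s|}.$$

Let $\tilde\Gamma_a=\langle P^au,I\nu^s\rangle\ge\Gamma_a$. Then $\lambda_s\sum\tilde\Gamma_a$ counts all entries into the trap, while $\lambda_s\sum\Gamma_a$ counts only the first. By (15),
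$$\sum_{a\le\sqrt t}(\tilde\Gamma_a-\Gamma_a)\le C\lambda_s\sum_{a\le\sqrt t}\Gamma_a=o(1/|s|).$$

For $a\in[a_-,a_+]$ we have $\lambda_s\le a^{-2}$ and $|s|\ge2a^{3/2}$. So Lemma 10 applies at time $a$ with $v=\nu^s$. Every trap is at distance at least $|s|/2$ from $0$ or from $s$. Hence (14) and (15), used at time $a$, show that the trap term in Lemma 10 is $O(a^{-3.4})$. By Lemma 11,
$$\tilde\Gamma_a=a^{-3}\varphi(s/a^2)+O(a^{-3-c_0}).$$
These errors sum to $O(a_-^{-2-c_0})=o(1/|s|)$. Comparing the main terms with an integral and substituting $x=|s|/a^2$, we get
$$\sum_{a\le\sqrt t}\Gamma_a=\frac{1+o(1)}{2|s|}\int_0^\infty\varphi(x)\,dx=\frac{1+o(1)}{4|s|}.$$

Finally,
$$\langle P^nu,e_{0,s}\rangle=\lambda_s\sum_{a<n}\Gamma_a\,\langle P^{n-1-a}e_{0,s},e_{0,s}\rangle .$$
By (15) the last factor is $(1-\lambda_s)^{n-1-a}+O(\lambda_s)$. For $a\le\sqrt t$ this equals $(1+o(1))e^{-\lambda_sn}+O(\lambda_s)$. The terms with $a>\sqrt t$ are absorbed in the stated error, because $|s|\le t^{2/3}$. ∎

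### 5.3 The variance

*Proof of Theorem 2.* Let $u,v$ be fixed, and consider the trap term of Lemma 10. By (14), the traps with $|s|>t^{2/3}$ contribute $O(t^{-12/5-2/3})=o(t^{-3})$.

To the others apply Lemma 12. By (8), $\sum\lambda_s^2s^{-2}\lessapprox L^{-3}$ over $s\neq0$ with $\lambda_s\le1/L$, so the errors $O(t^{-1/4})$ contribute $o(t^{-3})$. What remains is
$$(1+o(1))\sum\frac{\lambda_s^2}{16s^2}\,e^{-\lambda_st},$$
summed over $0<|s|\le t^{2/3}$ with $\lambda_s\le1/L$.

Extending the sum to all $s\ne0$ changes it by $o(t^{-3})$. Indeed, the terms with $\lambda_s>1/L$ carry a factor at most $e^{-t/L}$, and the other added terms total $O(L^{-2}N^{-1}t^{-2/3})$. With Lemmas 10 and 11 this proves
$$\langle P^tu,Iv\rangle\sim\mathcal V(t).$$

In particular $\langle P^te_m,e_{m'}\rangle\sim\mathcal V(t)$ for all $m,m'\ne0$. By (5), (6), the case $u=v=\nu^0$ and the monotonicity of $\mathcal V$, we also have $\langle P^te_m,e_{m'}\rangle\le C|m|^7|m'|^7\mathcal V(t)$. The theorem follows from Lemma 4 by dominated convergence. ∎

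*Proof of Corollary 3.* Clearly $\mathcal V(t)\ge t^{-3}$. The terms with $\lambda_s>t^{-1}\log^2t$ are negligible, and by (8) the others sum to $\lessapprox t^{-3}$. So $\mathcal V(t)=t^{-3+o(1)}$.

Suppose that $\alpha$, and hence $\omega$, is badly approximable. For $i\in\mathbb Z$, the integers $s\ge1$ with $4^{i-1}<\lambda_st\le4^i$ are at least $c2^{-i}\sqrt t$ apart from each other and from $0$. They contribute at most $Ct^{-3}4^{3i}\exp(-4^{i-1})$, which is summable over $i$.

Conversely, at $t=\lceil1/\lambda_s\rceil$ the single term $s$ gives
$$t^3\,\mathcal V(t)\ge c\,(s\,|\omega s|_{\mathbb T})^{-2}.$$
This is unbounded when $\alpha$ is not badly approximable. ∎

## 6. Conclusions

The random triangle map of [2] is almost surely mixing for every irrational $\alpha$, although its Lyapunov exponent vanishes. When both cuts are random and $\alpha$ is of Roth type, the variance of correlations has two sources.

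The term $(4+\pi)t^{-3}$ comes from pairs of points that are never separated by a cut. It makes the piece-counting argument of [2] exact and supplies its constant.

The arithmetic series is absent from that argument. It comes from the modes $e(sp)$ with $2\alpha s$ close to an integer, which barely feel the cuts and release their mass slowly. For almost every $\alpha$ this series dominates along a sequence of times.

Two problems are left open. One is the sharp law for the pinned model, where the fixed cut destroys the Markov structure on Fourier modes. The other is mixing of the deterministic map.
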